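# Fair Linear Contextual Bandits Beyond Two Arms

Claude

*Autonomous unpublished manuscript*

## Abstract

Individual fairness asks that people with similar covariates be offered similar lotteries over actions. For linear contextual bandits with two arms and $d$ covariates, Xue et al. (2026) showed that an optimal fair policy is determined by its values on the decision boundary, and that the minimax regret has order $T^{1-1/(d-1)}$ for $d\ge3$, up to logarithmic factors. They left the case of $K\ge3$ arms open.

We show that the dimension reduction is special to two arms. Under $\ell_1$-Lipschitz fairness and general context laws, the minimax regret is $T^{1-1/d}$ up to logarithmic factors when $K\ge4$ and $d\ge3$. It is $T^{1-1/d-o(1)}$ when $K=3$ and $d\ge4$. The lower bounds hold even when the rewards are known. They come from multiscale constructions in which a fixed number of linear rewards creates independent trade-offs throughout the covariate space. An optimistic algorithm based on linear programming attains the rate and is fair in every round.

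## 1 Introduction

Sequential decisions about people often involve more than two options. A clinician chooses among several treatments, and a lender among several contracts. The fairness principle of Dwork et al. (2012) was formulated for this situation: the distribution of the action should be a Lipschitz function of the individual's covariates.

Xue et al. (2026) determined the cost of this principle in linear contextual bandits with two arms. The optimal fair policy depends on the unknown context law, so learning it is a nonparametric problem. However, once the policy is fixed on the hyperplane where the two rewards agree, there is a pointwise best way to complete it. Only a function of $d-1$ variables has to be learned.

With $K$ arms there are still only finitely many decision boundaries, and the ranking of the arms is constant between them. One might therefore expect the same regret exponent with a larger constant. We prove that the exponent changes, as follows.

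| | $d\le2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| $K=2$ (Xue et al., 2026) | $1/2$ | $1/2$ | $1-1/(d-1)$ |
| $K=3$ | $1/2$ | in $[1/2,2/3]$ | $\mathbf{1-1/d}$ |
| $K\ge4$ | $1/2$ | $\mathbf{2/3}$ | $\mathbf{1-1/d}$ |

The bold entries are proved here for every Lipschitz constant $L>0$. The lower bounds of $1/2$ are inherited from the two-arm bound of Xue et al., stated for $L<1$, by duplicating an arm.

### 1.1 Related literature

The closest work is Xue et al. (2026), whose concluding section raises the question studied here. We take from it the plan of fixing the rewards, perturbing the context law and applying Assouad's method (Yu, 1997). Their perturbations are indexed by positions on the decision boundary, which cannot give an exponent above $1-1/(d-1)$. Their upper bound uses the extremal extensions of McShane (1934), and resembles lower complexity adaptation in optimal transport (Hundrieser et al., 2024). Our constructions use a familiar fact from optimal transport: a Lipschitz function is rigid along a segment on which it has maximal slope. Ciosmak (2019) studies a vector-valued version of this geometry.

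The exponent $1-1/d$ also arises when competing with Lipschitz policies under unrestricted losses (Cesa-Bianchi et al., 2017; Foster and Krishnamurthy, 2018). There, the best arm can be chosen separately in each small cell. Known linear rewards rule out that source of difficulty.

Other work on fair bandits compares arms within a round (Joseph et al., 2016; Gillen et al., 2018). In supervised learning, Rothblum and Yona (2018) and Kim et al. (2018) obtain generalisation guarantees by relaxing the Lipschitz condition. We impose it exactly.

### 1.2 List of contributions

- We identify a local trade-off that needs three arms and occurs away from all decision boundaries (Lemma 1). We then construct instances with $n$ independent such trade-offs at scale $n^{-1/d-o(1)}$ (Theorem 2).
- We show that optimal fair policies have the same entropy exponent as arbitrary Lipschitz functions of $d$ variables (Corollary 3).
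- We give a fair algorithm for any number of arms and any context law (Theorem 4), and lower bounds with the same exponent (Theorem 5).

Section 2 formulates the problem. Sections 3, 4 and 5 present the structural results, the algorithm and the lower bounds. Section 6 lists what remains open. Proofs are in the Appendices.

**Notation.** Lipschitz constants refer to the $\ell_1$-norm. We write $[K]=\{1,\dots,K\}$, $a_+=\max\{a,0\}$, $\widetilde x=(1,x^\top)^\top$ and $p_S=\sum_{k\in S}p_k$. The total mass of a measure $\mu$ is $|\mu|$. For sign vectors $\theta,\theta'\in\{+,-\}^N$, $H(\theta,\theta')$ is the proportion of coordinates at which they differ. Constants $c,C>0$ depend at most on $d$ and $L$.

## 2 Problem formulation

### 2.1 Setup and Lipschitz fairness

A policy is a map $p$ from $[0,1]^d$ to the probability vectors on $[K]$. We use the total variation form of the condition of Dwork et al. (2012).

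**Definition 1.** A policy is *$L$-fair*, written $p\in\mathcal P_L$, if
$$\tfrac12\|p(x)-p(x')\|_1\le L\|x-x'\|_1\qquad\text{for all }x,x'.$$
Equivalently, $p_S$ is $L$-Lipschitz for every $S\subseteq[K]$.

For $K=2$ this is the $(L,1)$-Lipschitz fairness of Xue et al. For $K=3$ it says that the probability of each arm is $L$-Lipschitz.

In round $t\in[T]$ the learner chooses $\widehat p_t\in\mathcal P_L$ from the past observations. It then sees $X_t$, draws $A_t\sim\widehat p_t(X_t)$ and observes $Y_t=r_{A_t}(X_t)+\xi_{t,A_t}$, where $r_k(x)=\widetilde x^\top\beta_k$. For a context law $P$, put $R(p)=\int\langle r,p\rangle\,dP$. Let $p^*$ maximise $R$ over the compact class $\mathcal P_L$. The regret is
$$\mathfrak R_T=\mathbb E\sum_{t=1}^T\{R(p^*)-R(\widehat p_t)\}.$$

### 2.2 Assumptions

**Assumption 1 (Contexts).** The contexts are independent with a common unknown Borel law $P$ on $[0,1]^d$.

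**Assumption 2 (Noise).** The $\xi_{t,k}$ are centred, 1-sub-Gaussian, and independent of each other, the contexts and the learner's randomness.

**Assumption 3 (Parameters).** $\|\beta_k\|_2\le1$ for all $k$.

Let $\mathcal G_\kappa$ be the set of such instances with $\lambda_{\min}(\mathbb E\widetilde X_1\widetilde X_1^\top)\ge\kappa$. This eigenvalue condition is the general-context assumption of Xue et al. Our upper bound does not need it, and our lower bounds hold under it.

## 3 Structural consequences of a third arm

### 3.1 A local trade-off

Take three arms and a region where $r_1>r_2>r_3$. Put
$$u=p_1,\qquad v=p_1+p_2,\qquad a=r_1-r_2,\qquad b=r_2-r_3.$$
The reward is $r_3+au+bv$, so both $u$ and $v$ should be large. Fairness constrains $u$, $v$ and also $u-v$.

Suppose the rest of the policy imposes ceilings on $u$ and $v$ at two nearby points $x^+$ and $x^-$. The constraint on $u-v$ may prevent $u(x^+)$ and $v(x^-)$ from both reaching their ceilings. Which should give way depends on which point is more likely.

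In the next lemma, $\alpha_\pm$ and $\beta_\pm$ are the shortfalls of $u$ and $v$ from their ceilings at $x^\pm$. The quantity $\ell_\theta$ is the loss when $x^\theta$ has probability $3/4$.

**Lemma 1.** *Let $h>0$, $D\ge0$ and $a_\pm,b_\pm\in[0.9,1.1]$. Suppose $\alpha_\pm,\beta_\pm\ge-D$ and*
$$\alpha_++\beta_-\ge h+\alpha_-+\beta_+.\tag{1}$$
*Set $\widehat\theta=+$ if $\alpha_+\le\beta_-$, and $\widehat\theta=-$ otherwise. Define*
$$\ell_+=\tfrac34(a_+\alpha_++b_+\beta_+)+\tfrac14\{a_-\alpha_-+b_-(\beta_--h)\},$$
$$\ell_-=\tfrac14\{a_+(\alpha_+-h)+b_+\beta_+\}+\tfrac34(a_-\alpha_-+b_-\beta_-).$$
*Then $\ell_\theta\ge\frac h5\mathbf 1\{\widehat\theta\ne\theta\}-3D$ for both signs $\theta$.*

### 3.2 Many independent trade-offs

It is convenient to work before rescaling to the unit cube. Let arm $K$ have reward zero and receive the remaining probability. A *free policy* is a map $p:\mathbb R^d\to[0,\infty)^{K-1}$ for which every $p_S$, $S\subseteq[K-1]$, is 1-Lipschitz.

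**Definition 2.** A *hard family* of size $N$, gap $\gamma$ and spread $h$ consists of:

- an affine map $r:\mathbb R^d\to\mathbb R^{K-1}$;
- a finite measure $\mu$ and probability measures $\pi_i^\pm$, $i\in[N]$;
- free policies $p^\theta$, $\theta\in\{+,-\}^N$;
- a rule $\widehat\theta(p)\in\{+,-\}^N$ that is a Borel function of finitely many values of $p$.

With
$$\nu_\theta=\frac1N\sum_{i=1}^N\Big(\tfrac34\pi_i^{\theta_i}+\tfrac14\pi_i^{-\theta_i}\Big),\tag{2}$$
we require the following.

**(H1)** For every $\theta$ and every free policy $p$,
$$\frac1{1+|\mu|}\int\langle r,p^\theta-p\rangle\,d(\mu+\nu_\theta)\ge\gamma\Big\{H(\theta,\widehat\theta(p))-\frac18\Big\}.$$

**(H2)** $|p_S^\theta-p_S^{\theta'}|\le h$ everywhere, for all $S,\theta,\theta'$.

**(H3)** With $R_0=1000$, all the measures are supported in $[-R_0,R_0]^d$. The coefficients of $r$ and the values $p_k^\theta(0)$ are bounded by $R_0$. There are a unit cube $Q\subset[-R_0,R_0]^d$ and a coordinate vector $\mathbf e$ such that all components of $r$ are nonpositive on $Q-\tau\mathbf e$ for every $\tau\ge0$.

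Condition (H1) says that a nearly optimal policy must reveal most of the $N$ signs. The other conditions are used only for stacking and rescaling.

**Theorem 2.** *For every $n\ge2$ there is a hard family of size at least $n$ with*

1. *$\gamma\ge n^{-1/d}\exp(-C\sqrt{\log n})$, if $K=3$ and $d\ge4$;*
2. *$\gamma\ge c\,n^{-1/d}/\log^2n$, if $K=4$ and $d\ge3$.*

**Sketch of the proof.** The difficulty is to supply the ceilings in Lemma 1. A ceiling on $u$ originates where the gap $a$ is negative, and travels along segments on which $u$ has maximal slope. Such a segment has no slack left for a sequence of trade-offs.

With three arms, the constraint on $u-v$ can convert a ceiling on $v$ into a ceiling on $u$, and conversely. Sparse layers without slack can therefore supply fresh ceilings to the regions between them. Using four coordinates, we build a block that supplies ceilings to $M^4$ smaller blocks. The probability mass needed grows by a factor independent of $M$. Iterating about $\sqrt{\log n}$ times gives part 1.

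With four arms, we make the probability of the extra arm zigzag along a dyadic grid. This uses up the Lipschitz allowance on the grid and fixes the other probabilities there, while leaving slack inside the cells. Each grid point is reached through $O(\log^2n)$ linear pieces, which gives part 2.

### 3.3 Absence of a canonical structure

For two arms, the canonical class of Xue et al. contains an optimal policy for every instance with a regular decision boundary. Its metric entropy is $O(\varepsilon^{-(d-1)}\log(1/\varepsilon))$. No class of that size suffices in the following cases.

**Corollary 3.** *Let $K=3$ and $d\ge4$, or $K\ge4$ and $d\ge3$. Suppose $\mathcal F\subseteq\mathcal P_L$ contains an optimal policy for every instance. Then its $\varepsilon$-covering number in the uniform total variation distance is at least $\exp(\varepsilon^{-d+o(1)})$ as $\varepsilon\to0$.*

## 4 Fair learning with incomplete information

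The upper bound combines standard optimism (Abbasi-Yadkori et al., 2011) with a grid. Put $m=\lceil T^{1/d}\rceil$. Let $\mathcal P_{L,m}$ consist of the multilinear interpolants of probability vectors on $\{0,1/m,\dots,1\}^d$ whose total variation distance at adjacent nodes is at most $L/m$. Then $\mathcal P_{L,m}\subseteq\mathcal P_L$. Xue et al. use such interpolation for their numerical oracle. Set
$$\alpha_T=\sqrt{2\log(KT)+(d+1)\log(1+T)}+\sqrt{d+1}.$$

**Algorithm 1.** Use the uniform policy in round 1. In each round $t\ge2$:

1. For each arm, compute
$$V_{t,k}=(d+1)I+\sum_{i<t:A_i=k}\widetilde X_i\widetilde X_i^\top,\qquad\widehat\beta_{t,k}=V_{t,k}^{-1}\sum_{i<t:A_i=k}\widetilde X_iY_i.$$
2. Let $\overline r_{t,k}(x)$ be the maximum of $\widetilde x^\top\beta$ over $\{\beta:\|\beta\|_2\le1,\ \|\beta-\widehat\beta_{t,k}\|_{V_{t,k}}\le\alpha_T\}$. Use zero if this set is empty.
3. Play a policy $\widehat p_t$ that maximises $\sum_{i<t}\langle\overline r_t(X_i),p(X_i)\rangle$ over $\mathcal P_{L,m}$.

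For fixed $d$, step 3 is a linear program with $O(KT)$ variables and constraints.

**Theorem 4.** *Under Assumptions 1–3, for all $K,T\ge2$, $d\ge1$ and $L>0$, Algorithm 1 is $L$-fair in every round and satisfies*
$$\mathfrak R_T\le C\big\{\sqrt{KT}\log(KT)+T^{1-1/d}\big\}.$$

The first term pays for learning the rewards. For $d\ge3$, the second is the cumulative error of estimating the entire context law in Wasserstein distance. With two arms that much accuracy is unnecessary. The next section shows that with more arms the exponent cannot be improved, except possibly when $K=d=3$.

## 5 Optimality and minimax lower bounds

Let $\mathfrak R_T^*$ be the infimum over $L$-fair learners of the worst regret on $\mathcal G_\kappa$.

**Theorem 5.** *For every $d$ and $L>0$ there are $\kappa,c,C>0$ such that, for all $T\ge2$,*
$$\mathfrak R_T^*\ge\begin{cases}c\,T^{1-1/d}\exp(-C\sqrt{\log T}),&K=3,\ d\ge4,\\[3pt] c\,T^{1-1/d}/\log^2T,&K\ge4,\ d\ge3.\end{cases}$$
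*Both bounds hold when the learner knows $\beta_1,\dots,\beta_K$ and there is no noise.*

Together with Theorem 4, this gives $\log\mathfrak R_T^*/\log T\to1-1/d$ in both cases.

**Remark 1.** For $K=3$ the hard instances use one triple of reward functions that does not depend on $T$. All the trade-offs lie in a region where the reward gaps are bounded away from zero. In the four-arm construction, two of the reward functions are scaled by a factor of order $1/\log^2T$.

**Remark 2.** The proof bounds the excess risk of any fair policy computed from at most $T$ contexts. In the same cases, it therefore shows that learning the optimal classifier of Dwork et al. to accuracy $\varepsilon$ requires $\varepsilon^{-d+o(1)}$ samples, even with known linear losses.

## 6 Conclusions

Linearity of the rewards removes one dimension from fair learning with two arms. That saving disappears with three arms when $d\ge4$, and with four arms when $d\ge3$. In particular, with four arms the regret exponent exceeds $1/2$ already for three covariates.

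Several questions remain. We have not determined the exponent for $K=d=3$. For $K=3$ and $d\ge4$, our bounds differ by a subpolynomial factor rather than a power of $\log T$. Our hard context laws have atoms, so we do not determine the rate for densities bounded above and below. Finally, our lower bounds, like that of Xue et al., concern the $\ell_1$-metric.

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.

Cesa-Bianchi, N., Gaillard, P., Gentile, C. and Gerchinovitz, S. (2017). Algorithmic chaining and the role of partial feedback in online nonparametric learning. *COLT*.

Ciosmak, K. J. (2019). Leaves decompositions in Euclidean spaces and optimal transport of vector measures. arXiv:1905.02182.

Dwork, C., Hardt, M., Pitassi, T., Reingold, O. and Zemel, R. (2012). Fairness through awareness. *ITCS*.

Foster, D. J. and Krishnamurthy, A. (2018). Contextual bandits with surrogate losses: margin bounds and efficient algorithms. *NeurIPS*.

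Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. *Probability Theory and Related Fields*, 162, 707–738.

Gillen, S., Jung, C., Kearns, M. and Roth, A. (2018). Online learning with an unknown fairness metric. *NeurIPS*.

Hundrieser, S., Staudt, T. and Munk, A. (2024). Empirical optimal transport between different measures adapts to lower complexity. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques*, 60.

Joseph, M., Kearns, M., Morgenstern, J. and Roth, A. (2016). Fairness in learning: classic and contextual bandits. *NeurIPS*.

Kim, M. P., Reingold, O. and Rothblum, G. N. (2018). Fairness through computationally-bounded awareness. *NeurIPS*.

McShane, E. J. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society*, 40, 837–842.

Rothblum, G. N. and Yona, G. (2018). Probably approximately metric-fair learning. *ICML*.

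Xue, G., Wang, F., Jiang, F., Zhao, Z. and Yu, Y. (2026). Optimal learning in fairness-aware contextual bandits. arXiv:2611.00979.

Yu, B. (1997). Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*. Springer.

# Appendices

Appendices A, B and C prove the results of Sections 3, 4 and 5. We use three elementary facts.

- A function on a box is 1-Lipschitz if it is 1-Lipschitz in each coordinate separately.
- A continuous function on a convex set that everywhere equals one of finitely many 1-Lipschitz functions is 1-Lipschitz.
- A function on a finite product grid extends to $\mathbb R^d$ by multilinear interpolation, held constant in each coordinate beyond the extreme nodes. The extension is linear. It preserves upper and lower bounds on the values and on the difference quotients in each coordinate.

## A Proofs of results in Section 3

In this appendix $s,t,y,z$ denote covariate coordinates.

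### A.1 Proof of Lemma 1

Adding $D$ to all four shortfalls preserves (1) and $\widehat\theta$, and raises $\ell_\theta$ by at most $2.2D$. We may therefore assume $D=0$.

Then $\beta_--h\ge-\alpha_+$, so $\ell_+\ge(0.675-0.275)\alpha_+=0.4\alpha_+\ge0$. If $\widehat\theta=-$, then (1) gives $\alpha_+\ge h/2$, and hence $\ell_+\ge h/5$. In the same way $\ell_-\ge0.4\beta_-\ge0$, and $\widehat\theta=+$ gives $\beta_-\ge h/2$. ∎

### A.2 Adding a coordinate

**Lemma 6.** *A hard family on $\mathbb R^d$ of size $N$, gap $\gamma$ and spread $h\le1$ gives one on $\mathbb R^{d+1}$ of size $N\lceil1/h\rceil$, with the same gap and spread.*

*Proof.* Place copies, each with its own sign vector, on the slices where the new coordinate equals $0,h,\dots,(\lceil1/h\rceil-1)h$. Let $r$ ignore the new coordinate. Interpolate the reference policies between the slices, and hold them constant beyond the extreme slices. They are free by (H2), and still satisfy (H2).

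Average the copies of $\mu$, and apply $\widehat\theta$ on each slice. Averaging (H1) over the slices gives (H1) for the new family. Condition (H3) holds with $Q\times[0,1]$. ∎

### A.3 Proof of Theorem 2 for three arms

Fix an integer $M\ge2$. Call a pair of functions $(u,v)$ of $(s,t,y,z)$ *monotone* if:

- $u$ is nonincreasing in $z$;
- $v$ is nonincreasing in $y$;
- $u-v$ is nonincreasing in $s$ and nondecreasing in $t$.

These will be the fairness constraints that remain active after an affine policy is subtracted.

A *block* with parameters $(N,h,\Lambda)$ is defined on a grid $\mathcal D=\mathcal S^2\times\mathcal Y^2$, where $\mathcal S,\mathcal Y\subset[0,1]$ are finite. It consists of:

- ceilings $F(s,y)$ and $G(t,z)$;
- monotone reference pairs $(u_\theta,v_\theta)$, $\theta\in\{+,-\}^N$;
- points $x_i^\pm\in\mathcal D$, which define $\nu_\theta$ by (2) with $\pi_i^\pm=\delta_{x_i^\pm}$;
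- measures $\mu,\lambda$ on $\mathcal D$ of mass at most $\Lambda$, and a Borel rule $\widehat\theta(u,v)$.

We require the following.

**(B1)** $u_\theta\le F$ and $v_\theta\le G$. Changing $\theta$ changes $u_\theta$ and $v_\theta$ by at most $h$.

**(B2)** $F,G,u_\theta,v_\theta$ are $M$-Lipschitz and bounded by 1 in absolute value. Both $F$ and $G$ are 1-Lipschitz in their first argument.

**(B3)** For all weights $a,b:\mathcal D\to[0.9,1.1]$, all $\theta$ and all monotone $(u,v)$,
$$\int\rho\,d(\mu+\nu_\theta)\ge\frac h5H(\theta,\widehat\theta(u,v))-\int\mathcal E\,d\lambda,$$
where $\rho=a(u_\theta-u)+b(v_\theta-v)$ and $\mathcal E=(u-F)_++(v-G)_+$.

**Lemma 7.** *For every $J\ge0$ there is a block with parameters $(M^{4J},(800M)^{-J},6\cdot10^J)$.*

*Proof.* For $J=0$ take $\mathcal S=\{0,1\}$, $\mathcal Y=\{0\}$, $F=s$ and $G=0$. Let $x^+=(1,0,0,0)$ and $x^-=(0,0,0,0)$. The reference pairs are $(s,s-1)$ for the sign $+$ and $(0,0)$ for the sign $-$.

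For a monotone pair put $\alpha_\pm=(F-u)(x^\pm)$ and $\beta_\pm=(G-v)(x^\pm)$. Monotonicity of $u-v$ in $s$ gives (1) with $h=1$. Lemma 1 with $D=\mathcal E(x^+)+\mathcal E(x^-)$ gives (B3), with $\mu=0$ and $\lambda=3(\delta_{x^+}+\delta_{x^-})$.

Now suppose a block is given, and mark its ingredients with primes.

**Step 1: the larger block.** Before rescaling, the new grid consists of the points
$$s=2i-\sigma,\qquad t=2j-\tau,\qquad y=3l+\eta,\qquad z=3k+\omega,$$
where
$$i,j\in\{-2M,\dots,M-1\},\quad k,l\in\{0,\dots,M-1\},\quad\sigma,\tau\in\mathcal S',\quad\eta,\omega\in\mathcal Y'\cup\{-1\}.$$
Call a point *inner* if $i,j\ge0$ and $\eta,\omega\ne-1$. For each $(i,j,k,l)\in\{0,\dots,M-1\}^4$, the inner points form a copy of $\mathcal D'$ under the identification $x'=(\tau,\sigma,\eta,\omega)$. This exchanges and reverses the first two coordinates, so it preserves monotonicity of pairs. Give each of the $M^4$ copies its own sign vector.

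At inner points let $(\widetilde u,\widetilde v)$ be the reference pair of the copy, evaluated at $x'$. At other points put $\widetilde u=F'(\tau,\eta)$ when $\eta\ne-1$, and $\widetilde v=G'(\sigma,\omega)$ when $\omega\ne-1$. With $q(i)=M+\min\{i,0\}$, define
$$u^\circ=\begin{cases}-s-4\,(i-l-q(j))_+,&\eta=-1,\\4(t-s)-40M,&\eta\ne-1,\ j<0,\\\widetilde u+4\min\{q(i),j-k\},&\eta\ne-1,\ j\ge0,\end{cases}$$
$$v^\circ=\begin{cases}-t-4\,(j-k-q(i))_+,&\omega=-1,\\4(s-t)-40M,&\omega\ne-1,\ i<0,\\\widetilde v+4\min\{q(j),i-l\},&\omega\ne-1,\ i\ge0.\end{cases}$$
Let $\Gamma=0$ if $i,j\ge0$, and $\Gamma=|\sigma-\tau|$ otherwise. The new reference pair is $(u_\theta,v_\theta)=(u^\circ-\Gamma,v^\circ-\Gamma)$. The new ceilings are
$$F=\begin{cases}-s,&\eta=-1,\\F'(\sigma,\eta)+4q(i),&\eta\ne-1,\end{cases}\qquad G=\begin{cases}-t,&\omega=-1,\\G'(\tau,\omega)+4q(j),&\omega\ne-1.\end{cases}$$

The construction is symmetric under exchanging $(u,F,s,y)$ with $(v,G,t,z)$ in both blocks. It suffices to check one half of each requirement.

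We record two facts. First, since $|s-t|\le6M$, the second line of each of $u^\circ,v^\circ$ is at most $-16M$, while the third is at least $-4M-1$. Second, values of $s$ with different indices $i$ are at least 1 apart, so $\sigma$ is a 1-Lipschitz function of $s$.

**Step 2: $u_\theta\le F$.** This is immediate for the first two lines of $u^\circ$. For the third line with $i<0$, use $F'(\tau,\eta)-|\sigma-\tau|\le F'(\sigma,\eta)$. With $i\ge0$, use $u^\circ\le1+4(M-1)\le4M-1\le F$.

**Step 3: $u_\theta$ is nonincreasing in $z$.** Only the third line depends on $z$. For $i<0$, the term $\widetilde u$ is constant in $z$ and the minimum is nonincreasing in $k$.

For $i\ge0$ and fixed $k$, the term $\widetilde u$ starts at $F'(\tau,\eta)$ and is then nonincreasing, by the properties of the smaller block. When $k$ increases by one, $\widetilde u$ rises by at most 2 and the other term falls by 4.

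**Step 4: $u_\theta-v_\theta=u^\circ-v^\circ$ is nonincreasing in $s$.** There are four cases.

*Case (a): $\omega=-1$, and either $\eta=-1$ or $j<0$.* Here $u^\circ$ is nonincreasing and $v^\circ$ is nondecreasing in $s$.

*Case (b): $\omega=-1$, $\eta\ne-1$ and $j\ge0$.* Here $u^\circ-v^\circ=F'(\tau,\eta)+t+4(j-k)$, which does not depend on $s$.

*Case (c): $\omega\ne-1$, and either $\eta=-1$ or $j<0$.* The function $u^\circ+s$ is nonincreasing. The function $v^\circ+s$ increases on $i<0$ and jumps up on passing to $i=0$. It is nondecreasing on $i\ge0$, because $G'(\sigma,\omega)$ is 1-Lipschitz in $s$.

*Case (d): $\omega\ne-1$, $\eta\ne-1$ and $j\ge0$.* For fixed $i<0$, $u^\circ$ is constant and $v^\circ$ increases. On passing from $i<0$ to $i+1$, $u^\circ$ rises by at most 4 and $v^\circ$ by at least 4. At $i=-1$ this uses $\widetilde u\le F'(\tau,\eta)$.

For $i\ge0$ we have $u^\circ-v^\circ=\widetilde u-\widetilde v+4(j-k)-4(i-l)$. This is nonincreasing inside each copy. Between consecutive copies, $\widetilde u-\widetilde v$ rises by at most 4 and the last term falls by 4.

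**Step 5: supplying the ceilings of the copies.** Let $(u,v)$ be any monotone pair on the new grid. On each copy, apply (B3) to $(u-4(j-k),\,v-4(i-l))$, and let $\widehat\theta$ collect the resulting signs. The function $\rho$ is unchanged by these shifts. The excess over the ceilings of the copy is
$$\mathcal E'=\big(u-4(j-k)-F'(\tau,\eta)\big)_++\big(v-4(i-l)-G'(\sigma,\omega)\big)_+.$$
To bound its first term at an inner point $x=(s,t,y,z)$, consider the grid points
$$x_1=(s,t,y,3k-1),\qquad x_2=\big(2(j-k-M)-\tau,\ t,\ y,\ 3k-1\big).$$
At $x_2$ the first index is negative, its value of $q$ is $j-k$, and $\Gamma=0$. Hence, for every $\theta$,
$$u_\theta(x_2)=F(x_2)=F'(\tau,\eta)+4(j-k),\qquad v_\theta(x_2)=G(x_2)=G(x_1)=-t.$$
Monotonicity gives $u(x)\le u(x_1)\le v(x_1)+u(x_2)-v(x_2)$. Therefore
$$u(x)-4(j-k)-F'(\tau,\eta)\le(v-G)(x_1)+(u-F)(x_2)+(G-v)(x_2).$$
At $x_2$ we have $\rho\ge0.9(G-v)_+-1.1\mathcal E$, so $(G-v)_+\le2\rho+3\mathcal E$ there. The first term of $\mathcal E'(x)$ is thus at most
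$$\mathcal E(x_1)+4\mathcal E(x_2)+2\rho(x_2).$$
The symmetric argument bounds the second term, using two points $x_3,x_4$ in place of $x_1,x_2$.

Let $\overline\mu$ and $\overline\lambda$ be the averages over the copies of $\mu'$ and $\lambda'$. Let $\overline\lambda_1,\dots,\overline\lambda_4$ be the images of $\overline\lambda$ under $x\mapsto x_1,\dots,x\mapsto x_4$. Averaging over the copies proves (B3) with
$$\mu=\overline\mu+2\overline\lambda_2+2\overline\lambda_4,\qquad\lambda=\overline\lambda_1+4\overline\lambda_2+\overline\lambda_3+4\overline\lambda_4.$$
Both measures have mass at most $10\Lambda'$.

**Step 6: rescaling.** The functions $F,G,u_\theta,v_\theta$ are bounded by $65M$. They are $130M$-Lipschitz. Indeed, along one coordinate they are $(M+5)$-Lipschitz within each translate of $-\mathcal S'$ or $\mathcal Y'$, and all other pairs of values are at least 1 apart. The ceilings are 5-Lipschitz in their first argument.

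Divide all coordinates by $6M$ and translate them into $[0,1]$. Divide all function values by $800M$. Then (B2) holds, since $130\cdot6<800$. The reference pairs depend on $\theta$ only inside the copies, and (B3) is homogeneous. We obtain a block with parameters $(M^4N',h'/(800M),10\Lambda')$. ∎

**From a block to free policies.** Take the block of Lemma 7 and add the node $-1$ to $\mathcal Y$. Extend the reference pairs by
$$(u_\theta,v_\theta)=\begin{cases}(F(s,y),\,s),&z=-1,\ y\in\mathcal Y,\\(t,\,G(t,z)),&y=-1,\ z\in\mathcal Y,\\(t,\,s),&y=z=-1.\end{cases}$$
By (B1) and (B2), they remain monotone, $M$-Lipschitz and bounded by 1. Interpolate them to $\mathbb R^4$. With $\varepsilon=1/(4M)$, put
$$U^0=100+z+\tfrac12(y+s-t),\qquad V^0=200+y+\tfrac12(z-s+t),$$
$$U=U^0+\varepsilon u_\theta,\qquad V=V^0+\varepsilon v_\theta.$$
Among the slopes of $U^0$, $V^0$ and $U^0-V^0$, exactly four have absolute value 1:
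$$\partial_zU^0=\partial_yV^0=\partial_s(U^0-V^0)=1,\qquad\partial_t(U^0-V^0)=-1.$$
Monotonicity means that the perturbation moves these four towards zero. The other slopes have absolute value $1/2$, and no slope moves by more than $1/2$. So $U$, $V$ and $U-V$ are 1-Lipschitz.

Define
$$p_1^\theta=\min\{U_+,V_+\},\qquad p_1^\theta+p_2^\theta=V_+.$$
This is a free policy, since $p_2^\theta$ is continuous and everywhere equals $0$, $V-U$ or $V$. Choose
$$a=1+0.03z,\qquad b=1+0.03y,\qquad r=(a+b,\,b),$$
so that $\langle r,p\rangle=ap_1+b(p_1+p_2)$.

**Verification of (H1).** For any free policy $p$, the pair
$$u=(p_1-U^0)/\varepsilon,\qquad v=(p_1+p_2-V^0)/\varepsilon$$
is monotone on $\mathbb R^4$, by the four slopes above. Set $\widehat\theta(p)=\widehat\theta(u,v)$ and $\Psi=\langle r,p^\theta-p\rangle$. On $\mathcal D$ we have $0<U<V$, so $\Psi=\varepsilon\rho$, with weights in $[1,1.03]$. It remains to control $\mathcal E$. Fix $x\in\mathcal D$.

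Decrease $y$ from $x$ until $V=0$, and call that point $x^\flat$. Its $y$-coordinate is within 3 of $-200$. There $v_\theta=G(t,z)$, so the point does not depend on $\theta$. Also $p^\theta=0$ and $r_1,r_2\le-1$ there. Since $p_1+p_2\ge0$ and $v$ is nonincreasing in $y$,
$$\Psi(x^\flat)\ge(p_1+p_2)(x^\flat)=\varepsilon\{v(x^\flat)-G(t,z)\}\ge\varepsilon(v-G)_+(x).$$

Next decrease $z$ from $x$ until $U=0$, and call that point $x^\sharp$. Its $z$-coordinate is within 3 of $-100$. There $u_\theta=F(s,y)$, $v_\theta=s$, $V>0$ and $a\le-1$. Thus
$$\Psi(x^\sharp)\ge p_1(x^\sharp)-2\varepsilon(v(x^\sharp)-s)_+\ge\varepsilon(u-F)_+(x)-2\varepsilon(v(x^\sharp)-s)_+.$$

Finally decrease $y$ from $x^\sharp$ until $V=0$, and call that point $x^\natural$. Its $y$-coordinate is within 5 of $-150$, and $v_\theta=s$ along the way. The argument used at $x^\flat$ gives $\Psi(x^\natural)\ge\varepsilon(v(x^\sharp)-s)_+$. Neither $x^\sharp$ nor $x^\natural$ depends on $\theta$. Altogether,
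$$\varepsilon\mathcal E(x)\le\Psi(x^\flat)+\Psi(x^\sharp)+2\Psi(x^\natural).$$

Add to $\mu$ the images of $\lambda$ under these three maps, with weights $1,1,2$. The new measure, again called $\mu$, has mass at most $5\Lambda$. By (B3),
$$\int\Psi\,d(\mu+\nu_\theta)\ge\frac{\varepsilon h}5H(\theta,\widehat\theta(p)).$$
This proves (H1) with $\gamma=h/(120M\Lambda)$. Condition (H2) holds because $2\varepsilon h\le h$. Condition (H3) holds with $Q=[0,1]^2\times[-101,-100]^2$ and $\mathbf e$ the $z$-direction.

**Choice of parameters.** Apply Lemma 6 a total of $d-4$ times. The resulting family has size at least $M^{dJ}$ and gap $(8000M)^{-J}/(720M)$. Choose
$$J=\lceil\sqrt{\log n}\,\rceil,\qquad M=\lceil n^{1/(dJ)}\rceil.$$
Then $M^{dJ}\ge n$, $M^J\le2^Jn^{1/d}$ and $2\le M\le2e^{\sqrt{\log n}}$. Part 1 follows. ∎

### A.4 Proof of Theorem 2 for four arms

Write points as $(s,w)$, where $s\in[-1,1]$ and $w=(y,z)\in W=[-1,1]\times[-2,2]$. Put $B=(1,2)$. Reference policies are defined on this box and extended to $\mathbb R^3$ by coordinatewise projection.

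Fix an integer $J\ge10$. Let $\delta=1/(C_0J)$, where $C_0$ is a large absolute integer chosen in Step 4.

**Step 1: a zigzag on a dyadic grid.** For $0\le j\le J$, let $\mathcal L_j\subset W$ be the union of the lines $y\in2^{-j}\mathbb Z$ and $z\in2^{1-j}\mathbb Z$. An edge of $\mathcal L_j$ is a side of one of its cells. With $\varrho_j=\delta2^{-j}$, define
$$\zeta(w)=\max_{0\le j\le J}\ \max_{o\in\mathcal L_j\cap\varrho_j\mathbb Z^2}\big(\varrho_j-\|w-o\|_1\big)_+.$$
This function is even and 1-Lipschitz. A *piece* is a segment of a grid line on which $\zeta$ has constant slope $+1$ or $-1$.

Each edge of $\mathcal L_j$ is a union of $O(J)$ pieces. To see this, note that the cones of level $j$ already give $\zeta\ge\varrho_j/2=\varrho_{j+1}$ on the edge. Finer cones and the truncation at zero therefore do not matter. For $i\le j$, at most $O(1+2^{i-j}/\delta)$ cones of level $i$ are positive somewhere on the edge, which makes $O(J)$ in total. The maximum of $k$ tents with slopes $\pm1$ has at most $2k$ linear parts.

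Let $\mathcal V$ be the finite set consisting of the vertices and edge midpoints of $\mathcal L_J$, together with the points where $\zeta$ changes slope along a grid line. From a vertex of $\mathcal L_j$, at most two edges going up or right lead to a vertex of $\mathcal L_{j-1}$. The same holds going down or left.

Each $w\in\mathcal V$ therefore lies on a coordinatewise nondecreasing path from $-B$ to $B$ made of at most $m$ pieces, where $m\asymp J^2$. We can take all their endpoints in $\mathcal V$, with $w$ among them. Fix such a collection of pieces $\mathcal I(w)$.

**Step 2: rewards and a base policy.** Put
$$\varepsilon=\frac1{112m},\qquad g(w)=(2z-3y,\ z-3y),\qquad r=(\varepsilon g_1,\ \varepsilon g_2,\ s).$$
Then $g$ is odd, $\|g\|_\infty\le7$ on $W$, and $g(B)=(1,-1)$. Define
$$p_1^0=5-\frac s3+\frac{y+z-\zeta}2,\qquad p_2^0=5-\frac s3-\frac{y+z+\zeta}2,\qquad p_3^0=5+s+\zeta.$$
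If $\zeta$ has slope $\zeta'$ along $y$ or $z$, the partial sums have slopes among $0$, $\pm\zeta'$ and $\pm(1\pm\zeta')/2$. Along $s$, the slope of $p_3^0$ is 1, and every other partial sum has slope at most $2/3$ in absolute value. Hence $p^0$ is free.

Let $p$ be any free policy. Put
$$e=p-p^0,\qquad\mathcal R(\sigma)=-\int\langle r,e\rangle\,d\sigma.$$
Let $\overline e(s,w)$ be the first two coordinates of $e(s,w)-e(s,-w)$. For $s\in[0,1]$, let $\Omega_{s,w}$ be the sum of the unit masses at the four points $(\pm s,\pm w)$.

The function $e_3$ is nonincreasing in $s$, so arm 3 contributes a nonnegative amount to $\mathcal R(\Omega_{s,w})$. Thus
$$\mathcal R(\Omega_{s,w})\ge-\varepsilon\langle g(w),\overline e(s,w)+\overline e(-s,w)\rangle.\tag{3}$$

**Step 3: fixing the policy on the grid.** Label the endpoints of a piece $I$ as $I^-,I^+$, with $\zeta(I^+)>\zeta(I^-)$. Since $p_3^0$ has maximal slope from $I^-$ to $I^+$, for every $s\in[-1,1]$ we have
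$$e_3(1,I^+)\le e_3(s,I^+)\le e_3(s,I^-)\le e_3(-1,I^-).$$
So the change of $e_3(s,\cdot)$ across $I$ is at most $\Delta_I=e_3(-1,I^-)-e_3(1,I^+)$ in absolute value.

Now traverse $I$ upwards or to the right.

- If $\zeta$ falls, then $p_1^0$ has slope $1$ and $p_2^0+p_3^0$ has slope $-1$.
- If $\zeta$ rises, then $p_1^0+p_3^0$ has slope $1$ and $p_2^0$ has slope $-1$.

In either case $e_1$ rises by at most $\Delta_I$ and $e_2$ falls by at most $\Delta_I$.

The reflection $-I$ is also a piece. Put $E(w)=\sum_{I\in\mathcal I(w)}(\Delta_I+\Delta_{-I})$. Following the path through $w$ and its reflection gives
$$e_1(s,B)-E(w)\le e_1(s,\pm w)\le e_1(s,-B)+E(w),$$
$$e_2(s,-B)-E(w)\le e_2(s,\pm w)\le e_2(s,B)+E(w).$$
Hence $\|\overline e(s,w)\|_1\le-\langle g(B),\overline e(s,B)\rangle+4E(w)$. By (3), for $s\in[0,1]$ and $w,w'\in\mathcal V$,
$$\varepsilon\big\{\|\overline e(s,w)\|_1+\|\overline e(-s,w')\|_1\big\}\le\mathcal R(\Omega_{s,B})+4\varepsilon\{E(w)+E(w')\}.\tag{4}$$

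To control $E$, let $\tau_I$ be the sum of the unit masses at $(1,\pm I^+)$ and $(-1,\pm I^-)$. Then
$$\mathcal R(\tau_I)=\Delta_I+\Delta_{-I}-\varepsilon\langle g(I^+),\overline e(1,I^+)\rangle-\varepsilon\langle g(I^-),\overline e(-1,I^-)\rangle.$$
By (4),
$$\Delta_I+\Delta_{-I}\le\mathcal R(\tau_I+7\Omega_{1,B})+28\varepsilon\{E(I^+)+E(I^-)\}.$$
Summing over $\mathcal I(w)$ gives
$$E(w)\le\mathcal R(\sigma_w)+\sum_{w'\in\mathcal V}A(w,w')E(w').$$
Here $\sigma_w$ is a measure of mass at most $32m$, and $A$ is a nonnegative matrix with row sums at most $56m\varepsilon=1/2$. Neither depends on $p$. Iterating this inequality yields $E(w)\le\mathcal R(\overline\sigma_w)$, where $\overline\sigma=\sum_{k\ge0}A^k\sigma$ and $|\overline\sigma_w|\le64m$.

Set $\mu_{s,w}=\Omega_{s,B}+8\varepsilon\overline\sigma_w$. It has mass less than 9 and is supported on $[-1,1]\times\mathcal L_J$. By (4),
$$\varepsilon\big\{\|\overline e(s,w)\|_1+\|\overline e(-s,w)\|_1\big\}\le\mathcal R(\mu_{s,w}).\tag{5}$$

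**Step 4: most cells retain slack.** Put $\eta=1/240$, and define $h$ by $(4+2\eta)h=2^{-J}$. The *core* of a cell of $\mathcal L_J$ is the concentric rectangle of width $4h$ and height $6h$. Its distance from $\mathcal L_J$ is $\eta h$. Call a cell *good* if it lies in $\{\|w-(0,1)\|_\infty\le1/40\}$ and $\zeta=0$ on its core.

A cone of level $j$ can be positive on a core only if $\varrho_j>\eta h$ and the cell is within $\varrho_j$ of $\mathcal L_j$. This affects a proportion $O(2^j(\varrho_j+h))=O(\delta)$ of the cells, with an absolute implied constant. All levels together affect a proportion $O(1/C_0)$. For $C_0$ large enough, there are at least $c4^J$ good cells.

On a good cell, the weights $a=g_1-g_2=z$ and $b=g_2=z-3y$ lie in $[0.9,1.1]$.

**Step 5: reference policies.** Give each core coordinates $(\xi,\upsilon)\in[0,4]\times[-3,3]$, in units of $h$. Define four piecewise linear functions by their values:

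| $\xi$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\phi_+$ | 0 | 1/2 | 1 | 3/2 | 0 |
| $\psi_+$ | 0 | 1/2 | 1 | 1 | 0 |
| $\phi_-$ | 0 | 1/2 | 1 | 1/2 | 0 |
| $\psi_-$ | 0 | 1 | 2 | 1 | 0 |

Assign one sign to each pair consisting of a good cell and a level $s\in3h\mathbb Z\cap(0,1]$. On that core and level, add
$$h\,(1-|\upsilon|/3)\,(\phi_\pm(\xi),\psi_\pm(\xi))$$
to $(p_1^0,\,p_1^0+p_2^0)$, according to the sign. Extend the perturbation to be odd in $w$ and even in $s$. Let it vanish off the good cores and their reflections, and interpolate in $s$. Leave $p_3^0$ unchanged. Call the result $p^\theta$.

On a good core, the base slopes of $p_1$, $p_1+p_2$ and $p_2$ along $y$ and $z$ are $1/2$, $0$ and $-1/2$, and $p_3$ is constant in $w$. The table shows that the perturbed slopes stay in $[-1,1]$. Changing a sign changes every partial sum by at most $h$, so the slopes in $s$ move by at most $1/3$. Thus $p^\theta$ is free and (H2) holds. Moreover, $p^\theta=p^0$ on $[-1,1]\times\mathcal L_J$.

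**Step 6: verification of (H1).** Fix a good cell and a level $s$, with index $i$. Let $w_0,w^-,w^+,w_4$ be the points of the core with $\upsilon=0$ and $\xi=0,2,3,4$. Set $\pi_i^\pm=\Omega_{s,w^\pm}/4$. For a free policy $p$, define
$$\overline p(w)=\tfrac14\{p(s,w)+p(-s,w)-p(s,-w)-p(-s,-w)\},$$
and put $u=\overline p_1$, $v=\overline p_1+\overline p_2$. The functions $u$, $v$ and $u-v$ are 1-Lipschitz. For $p=p^0$ they are given by $u=(y+z)/2$ and $v=0$.

Let $D$ be the largest absolute deviation of $u$ or $v$ from these base values at $w_0$ and $w_4$. Let $u_0$ be the base value of $u$ at $w_0$. By the Lipschitz property, each of
$$\alpha_+=u_0+3h-u(w^+),\qquad\beta_+=h-v(w^+),$$
$$\alpha_-=u_0+2h-u(w^-),\qquad\beta_-=2h-v(w^-)$$
is at least $-D$. The inequality $(u-v)(w^+)-(u-v)(w^-)\le h$ is exactly (1).

For $p=p^\theta$, the only nonzero shortfall is $\beta_-=h$ when $\theta_i=+$, and $\alpha_+=h$ when $\theta_i=-$. Define $\widehat\theta_i(p)$ as in Lemma 1. As in (3), arm 3 contributes a nonnegative amount. Hence
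$$\int\langle r,p^\theta-p\rangle\,d\big(\tfrac34\pi_i^{\theta_i}+\tfrac14\pi_i^{-\theta_i}\big)\ge\frac{\varepsilon h}5\mathbf 1\{\widehat\theta_i\ne\theta_i\}-3\varepsilon D.\tag{6}$$

The midpoints $w',w''$ of the vertical sides of the cell belong to $\mathcal V$. They are at distance $\eta h$ from $w_0$ and $w_4$. By (5),
$$3\varepsilon D\le6\eta\varepsilon h+\mathcal R(\mu_i),\qquad\mu_i=\tfrac34(\mu_{s,w'}+\mu_{s,w''}).$$
Let $\mu$ be the average of the $\mu_i$, so that $|\mu|<14$. Since $p^\theta=p^0$ on its support, $\mathcal R(\mu)=\int\langle r,p^\theta-p\rangle\,d\mu$. Averaging (6) and using $30\eta=1/8$ gives
$$\int\langle r,p^\theta-p\rangle\,d(\mu+\nu_\theta)\ge\frac{\varepsilon h}5\Big\{H(\theta,\widehat\theta(p))-\frac18\Big\}.$$
This is (H1) with $\gamma\ge c2^{-J}/J^2$. Condition (H3) holds with $Q=[-1,0]\times[0,1]\times[-1,0]$ and $\mathbf e$ the $z$-direction.

The family has size at least $c8^J$. After $d-3$ applications of Lemma 6, its size is at least $c2^{dJ}$. Taking the least $J\ge10$ with $c2^{dJ}\ge n$ proves part 2. ∎

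### A.5 From hard families to bandit instances

**Lemma 8.** *A hard family with $K_0\le K$ arms, size $N$ and gap $\gamma$ gives noiseless $K$-armed instances in $\mathcal G_\kappa$, with common rewards and context laws $P_\theta$. Here $\kappa>0$ depends only on $d$ and $L$. For a suitable rule $\widehat\theta$ and every $p\in\mathcal P_L$,*
$$R_\theta(p^*)-R_\theta(p)\ge c\gamma\{H(\theta,\widehat\theta(p))-1/8\}.\tag{7}$$
*If $\theta$ and $\theta'$ differ in one coordinate, then $\mathrm{KL}(P_\theta\|P_{\theta'})\le(\log3)/(2N)$.*

*Proof.* We use the lemma only for $K_0\in\{3,4\}$, and treat $K_0$ as a constant. By (H3), all $p_S^\theta$ are bounded by some $C_1$ on $[-R_0,R_0]^d$. Let $\Pi$ be the coordinatewise projection onto this cube.

Let $\chi(x)$ equal 1 when $\langle x,\mathbf e\rangle\ge-R_0$ and 0 when $\langle x,\mathbf e\rangle\le-R_0-C_1$, and be linear in between. Replace $p^\theta(x)$ by $\chi(x)p^\theta(\Pi x)$. This policy is still free, because $\Pi x$ is constant in direction $\mathbf e$ wherever $\chi$ varies. It is unchanged on the cube and vanishes on $Q'=Q-(2R_0+C_1)\mathbf e$. Put
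$$P_\theta=\frac{\mu+\nu_\theta}{2(1+|\mu|)}+\frac12\mathrm{Unif}(Q').$$
On $Q'$ we have $\langle r,p^\theta-p\rangle=-\langle r,p\rangle\ge0$. By (H1), every free $p$ satisfies
$$\int\langle r,p^\theta-p\rangle\,dP_\theta\ge\frac\gamma2\{H(\theta,\widehat\theta(p))-1/8\}.$$

Transport everything by $x\mapsto\frac12\mathbf 1+\lambda x$. Choose $\lambda=\lambda(d,L)>0$ so small that the supports lie in $[0,1]^d$ and $L\lambda C_1\le1$. Give arms $K_0,\dots,K$ reward zero, and multiply the rewards by a constant so that Assumption 3 holds.

After transport, $L\lambda p^\theta$ is an $L$-fair policy once arm $K$ receives the remaining probability. Conversely, take the first $K_0-1$ coordinates of any $L$-fair policy, extend them by projection, pull them back and divide by $L\lambda$. The result is free. This proves (7).

The uniform component has mass $1/2$ on a cube of side $\lambda$ inside $[0,1]^d$, which gives the eigenvalue bound. Finally, neighbouring laws are mixtures of the same components. They differ only by exchanging the weights $3/4$ and $1/4$ within a pair of total weight at most $1/N$. The data processing inequality gives the divergence bound. ∎

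### A.6 Proof of Corollary 3

Fix $\delta\in(0,1)$, and apply Theorem 2 and Lemma 8 with $n=\lceil\varepsilon^{-d+\delta}\rceil$. Then $\gamma/\varepsilon\to\infty$ as $\varepsilon\to0$.

Take an $\varepsilon$-cover of $\mathcal F$. After doubling the radius, we may assume its elements are fair. For each $\theta$, some element $p$ has excess risk at most $C\varepsilon$ under $P_\theta$. By (7), $H(\theta,\widehat\theta(p))\le1/4$ when $\varepsilon$ is small.

By Hoeffding's inequality, a given $p$ has this property for a proportion at most $e^{-N/8}$ of the sign vectors. The cover therefore has at least $e^{n/8}$ elements. Since $\delta$ is arbitrary, the claim follows. ∎

## B Proof of Theorem 4

Fairness holds because $\mathcal P_{L,m}\subseteq\mathcal P_L$. For the regret we use two published results.

First, Theorem 2 of Abbasi-Yadkori et al. (2011), for ridge parameter $d+1$ and under Assumptions 2 and 3, states the following for each arm. With probability at least $1-\delta$, for all $t$,
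$$\|\widehat\beta_{t,k}-\beta_k\|_{V_{t,k}}\le\sqrt{2\log\frac1\delta+\log\frac{\det V_{t,k}}{(d+1)^{d+1}}}+\sqrt{d+1}.$$
The determinant ratio is at most $(1+T)^{d+1}$ for $t\le T+1$. Take $\delta=1/(KT)$. With probability at least $1-1/T$, for all $2\le t\le T$, $k$ and $x$,
$$0\le\overline r_{t,k}(x)-r_k(x)\le2\alpha_T\|\widetilde x\|_{V_{t,k}^{-1}}.\tag{8}$$

Second, let $P_n$ be the empirical law of $n$ contexts and $W_1$ the Wasserstein distance. By Theorem 1 of Fournier and Guillin (2015), uniformly over laws on $[0,1]^d$,
$$\mathbb EW_1(P_n,P)\le C\{n^{-1/2}\log(1+n)+n^{-1/d}\}.\tag{9}$$

Each $\overline r_{t,k}$ is 1-Lipschitz and bounded by $\sqrt{d+1}$. So $\langle\overline r_t,p\rangle$ is $(1+2L\sqrt{d+1})$-Lipschitz for every $p\in\mathcal P_L$. Its integrals under $P$ and $P_{t-1}$ therefore differ by at most $CW_1(P_{t-1},P)$.

Let $p^\dagger\in\mathcal P_{L,m}$ interpolate $p^*$. The two policies are within $Ld/m$ in total variation everywhere. On the event (8), optimality of $\widehat p_t$ against $p^\dagger$ gives
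$$R(p^*)-R(\widehat p_t)\le\frac Cm+CW_1(P_{t-1},P)+2\alpha_T\int\sum_k\widehat p_{t,k}(x)\|\widetilde x\|_{V_{t,k}^{-1}}\,dP(x).$$

The last integral is the conditional expectation, given the past, of $w_t=\|\widetilde X_t\|_{V_{t,A_t}^{-1}}$. Since $w_t\le1$, the matrix determinant lemma gives
$$w_t^2\le2\log(1+w_t^2)=2\log\frac{\det V_{t+1,A_t}}{\det V_{t,A_t}}.$$
Summing and applying the Cauchy–Schwarz inequality yields $\sum_tw_t\le\sqrt{2KT(d+1)\log(1+T)}$.

Round 1 and the failure of (8) contribute at most $C$ to the regret. Summing the one-round bound and using (9) proves the theorem. ∎

## C Proof of Theorem 5

Apply Theorem 2 with $n=2T$, and then Lemma 8. Draw $\theta$ uniformly from $\{+,-\}^N$.

The rewards are noiseless and common to all the instances. Hence $\widehat p_t$ is a function of $X_1,\dots,X_{t-1}$ and of independent randomness whose law does not depend on $\theta$.

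If $\theta,\theta'$ differ in one coordinate, Pinsker's inequality bounds the total variation distance between the two laws of these data by
$$\sqrt{\frac{T\log3}{4N}}<\frac12.$$
Each coordinate of $\widehat\theta(\widehat p_t)$ is therefore wrong with probability at least $1/4$, on average over $\theta$.

By (7), the average regret in each round is at least $c\gamma/8$. Some $\theta$ thus has $\mathfrak R_T\ge cT\gamma/8$. Substituting the two bounds on $\gamma$ from Theorem 2 completes the proof. ∎
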